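# A short proof that the Brezis–Nirenberg problem in the three-dimensional ball has infinitely many solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Wei and Yang proved that for every $\lambda>0$ the equation $-\Delta u=\lambda u+u^5$ has infinitely many sign-changing solutions in $H^1_0$ of the unit ball of $\mathbb R^3$. We give a short, self-contained proof. We show that a solution exists in every bounded convex domain on which $\lambda/\lambda_1$ is below an absolute constant, and apply this to thin sectors of the ball.

## 1. Introduction

For a bounded open set $\Omega\subset\mathbb R^3$ with first Dirichlet eigenvalue $\lambda_1(\Omega)$, consider
$$-\Delta u=\lambda u+u^5,\qquad u\in H^1_0(\Omega).\tag{1}$$
Its solutions are the critical points of
$$J(u)=\frac12\int_\Omega(|\nabla u|^2-\lambda u^2)-\frac16\int_\Omega u^6 .$$

In the unit ball $B$, Brezis and Nirenberg [3] proved that a positive solution exists exactly when $\lambda_1/4<\lambda<\lambda_1$. Brezis [1, Open Problem 1.1] asked whether any nonzero solution exists when $0<\lambda\le\lambda_1/4$. Sun, Wei and Yang [10] answered this as follows.

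**Theorem 1.** *For every $\lambda>0$, problem (1) in $B$ has infinitely many smooth sign-changing solutions. They can be taken nonradial, with $J(u_n)\to\infty$.*

**Previous proofs.** The proof in [10] starts from the "crown" solutions of $-\Delta Q=Q^5$ built by del Pino, Musso, Pacard and Pistoia [4], and from their nondegeneracy, proved by Musso and Wei [7]. It then requires an analysis of the nodal set of the crown, an inner–outer gluing scheme, sharp asymptotics for trigonometric sums, and an energy expansion in six parameters. The companion paper [11] treats small $\lambda$ in symmetric domains. According to [12], which adapts the method to the Neumann problem, the 2026 revision of [10] follows the same scheme. I know of no other proof of Theorem 1.

**What is new.** We deduce Theorem 1 from the following statement, which needs no symmetry and appears to be new.

**Theorem 2.** *There are absolute constants $\varepsilon_0,c_0>0$ with the following property. If $\Omega\subset\mathbb R^3$ is a bounded convex domain and $0<\lambda\le\varepsilon_0\lambda_1(\Omega)$, then (1) has a sign-changing solution with $c_0/2\le J(u)<c_0$.*

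The proof, in Section 3, minimizes a reduced energy over the whole Möbius group. A single two-sided estimate, (4) below, shows that the minimum is attained. The minimizer never has to be located, so none of the four technical steps of [10] just listed is needed. In return, we do not obtain the fine description of the solutions given there.

The argument needs one nondegenerate sign-changing solution of $-\Delta Q=Q^5$. For a reader who quotes [4, 7], as [10] does, the proof ends with Section 3. Section 4 removes this dependence too: it proves by elementary ODE arguments that the simplest of Ding's solutions [5] is nondegenerate. Nondegeneracy of low-energy nodal solutions is also the subject of a recent preprint of Neves and Pistoia [9]. I have seen only excerpts of it, and I claim no priority for the statement proved in Section 4.

**Borrowed ideas.** Odd reflection from thin sectors is used in [10], and earlier by Fortunato and Jannelli [6] in higher dimensions. The idea of sending a zero of $Q$ to infinity to improve its decay is taken from [10]. Nondegenerate nodal solutions were used as building blocks in [8]. Our reduction is a penalized form of the Lyapunov–Schmidt method.

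## 2. Theorem 2 implies Theorem 1

In cylindrical coordinates $(r,\theta,x_3)$, the sector
$$\Sigma_n=\{x\in B:\ r>0,\ 0<\theta<\pi/n\}$$
is convex. Since $r<1$, Wirtinger's inequality in $\theta$ gives
$$\int|\nabla f|^2\ge\int f_\theta^2\ge n^2\int f^2\qquad\text{for } f\in C_c^\infty(\Sigma_n).$$
So $\lambda_1(\Sigma_n)\ge n^2$, and Theorem 2 gives a solution $u$ in $\Sigma_n$ whenever $n^2\ge\lambda/\varepsilon_0$.

Let $\Gamma$ be the group of order $2n$ generated by the reflections in the planes $\theta=0$ and $\theta=\pi/n$. Extend $u$ to $u_n\in H^1_0(B)$ by requiring $u_n\circ\gamma=(\det\gamma)u_n$ for $\gamma\in\Gamma$.

For $\varphi\in C_c^\infty(B)$, the smooth function $\tilde\varphi=\sum_\gamma(\det\gamma)\,\varphi\circ\gamma$ vanishes on $\partial\Sigma_n$, so it lies in $H_0^1(\Sigma_n)$. Hence
$$J_B'(u_n)\varphi=J'_{\Sigma_n}(u)\tilde\varphi=0 .$$
Thus $u_n$ is a weak solution of (1) in $B$. Weak solutions are smooth on $\overline B$ by the Brezis–Kato theorem [2] and elliptic regularity. By construction $u_n$ is nonradial and changes sign, and $J(u_n)\ge nc_0\to\infty$. ∎

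## 3. Proof of Theorem 2

### Conformal invariance

Let $\mathcal D=D^{1,2}(\mathbb R^3)$, with $\|f\|^2=\int|\nabla f|^2$, and let
$$I(f)=\tfrac12\|f\|^2-\tfrac16\int f^6.$$
We identify first derivatives of functionals with vectors, and second derivatives with self-adjoint operators.

Stereographic projection, with the weight $(2/(1+|x|^2))^{1/2}$, identifies $\mathcal D$ with $H^1(S^3)$ normed by $\int(|\nabla f|^2+\frac34f^2)$. It preserves $\int f^6$. Critical points of $I$ are then the solutions of
$$-\Delta_{S^3}Q+\tfrac34Q=Q^5.\tag{2}$$

The group $G$ of orientation-preserving Möbius maps acts by $gf=(\operatorname{Jac}g^{-1})^{1/6}f\circ g^{-1}$. We use three standard facts.

* The action is by linear isometries of $\mathcal D$ that preserve $I$.
* If $f\in C^\infty(S^3)$, then $g\mapsto gf$ is smooth. We write $Xf$ for its derivative at the identity in the direction $X$ of the Lie algebra $\mathfrak g$. Then $\langle Xf_1,f_2\rangle=-\langle f_1,Xf_2\rangle$.
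* $gf\rightharpoonup0$ as $g$ leaves every compact subset of $G$. Indeed, every $g$ is a dilation composed on both sides with rotations of $S^3$.

A solution $Q$ of (2) is *nondegenerate* if $\ker I''(Q)$ equals $\mathcal Z:=\{XQ:X\in\mathfrak g\}$. The inclusion $\mathcal Z\subset\ker I''(Q)$ always holds.

**Proposition 3.** *Equation (2) has a smooth, sign-changing, nondegenerate solution $Q$ with $Q\ne0$ almost everywhere.*

This is proved in Section 4. Fix such a $Q$ and put $c_0=I(Q)=\|Q\|^2/3$. Unless stated otherwise, constants in this section depend only on $Q$.

Let $E$ be the orthogonal projection onto $\mathcal Z$. Since $\langle XQ,Q\rangle=0$, we have $EQ=0$. The operator $I''(Q)$ is the identity minus a compact operator. By nondegeneracy,
$$I''(Q)+E=1-T$$
is therefore invertible, with $T$ compact and self-adjoint. Fix $\kappa>0$ such that $\|(1-T)f\|\ge2\kappa\|f\|$ for all $f$.

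Let $\Omega$ be a bounded convex domain and let $\Pi$ be the orthogonal projection of $\mathcal D$ onto $H=H^1_0(\Omega)$. Put $\varepsilon=\lambda/\lambda_1(\Omega)$. For $g\in G$ define
$$v=\Pi gQ,\qquad d=\|gQ-v\|,\qquad m=\lambda\int_\Omega v^2\le\varepsilon\|Q\|^2,$$
$$T_g=gTg^{-1},\qquad \eta=\|(1-\Pi)T_g\|=\|T_g(1-\Pi)\|.$$
Here $d^2$ measures the cost of fitting $gQ$ into $\Omega$, and $m$ measures the gain from the term $\lambda u$.

### Step 1. If $d\to0$ then $\eta\to0$, uniformly in $\Omega$ and $g$

Take any sequences $\Omega_j,g_j$ with $d_j\to0$. The operator $\Pi_j'=g_j^{-1}\Pi_jg_j$ is the orthogonal projection onto $H_0^1(g_j^{-1}\Omega_j)\subset H^1(S^3)$. Let $K_j=S^3\setminus g_j^{-1}\Omega_j$.

Since $\Pi'_jQ=0$ a.e. on $K_j$, Sobolev's inequality gives $\|Q\|_{L^6(K_j)}\le Cd_j\to0$. As $Q\neq0$ a.e., the volume of $K_j$ tends to zero.

The complement of a convex domain is a union of half-spaces. So $K_j$ is a union of spherical caps that all contain the point $g_j^{-1}(\infty)$. It follows that $\operatorname{diam}K_j\to0$, and along a subsequence $K_j$ shrinks to a point $p$.

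Smooth functions vanishing near $p$ are dense in $H^1(S^3)$, so $\Pi_j'\to1$ strongly. Since $T$ is compact, $\eta_j=\|(1-\Pi'_j)T\|\to0$ along this subsequence. This proves the claim.

### Step 2. The reduced energy

We choose small constants in the following order: $r$, then $\delta\le r$, then $\varepsilon_0$. Assume $\varepsilon\le\varepsilon_0$, and let $U$ be the open set $\{g\in G:d<\delta\}$. For $g\in U$ put
$$I_g(u)=I(u)+\tfrac12\|Eg^{-1}u\|^2\quad(u\in\mathcal D),\qquad F_g(u)=J(u)+\tfrac12\|Eg^{-1}u\|^2\quad(u\in H).$$
If $(Z_i)$ is an orthonormal basis of $\mathcal Z$, the added term is $\frac12\sum_i\langle u,gZ_i\rangle^2$. It is therefore smooth in $(g,u)$. We have
$$I_g(gQ)=c_0,\qquad I_g'(gQ)=0,\qquad I_g''(gQ)=1-T_g,$$
and $I''_g$ is Lipschitz on bounded sets, uniformly in $g$.

The vector $e=gQ-v$ satisfies $\Pi e=0$ and $\|T_ge\|\le\eta d$. Also $|\lambda\int vf|\le\sqrt{\varepsilon m}\,\|f\|$ for $f\in H$. So Taylor's formula for $I_g$ at $gQ$ gives
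$$F_g(v)=c_0+\tfrac12(d^2-m)+O\big((\eta+d)d^2\big),\qquad \|F_g'(v)\|\le C(\eta+d)d+\sqrt{\varepsilon m}.\tag{3}$$

By Step 1 we may assume $\eta\le\kappa$. The self-adjoint operator $A=\Pi(1-T_g)|_H$ satisfies
$$\|Af\|=\|(1-T_g)f+(1-\Pi)T_gf\|\ge\kappa\|f\|,$$
so it is invertible. On the ball $\{u\in H:\|u-v\|\le r\}$ we have
$$\|F_g''(u)-A\|\le Cr+\varepsilon\le\kappa/2.$$
Hence $u\mapsto u-A^{-1}F_g'(u)$ is $\frac12$-Lipschitz on this ball. By (3) and the contraction principle, $F_g$ has a unique critical point $u_g$ in the ball, and
$$\|u_g-v\|\le2\kappa^{-1}\|F_g'(v)\|\le r/2 .$$
By the implicit function theorem and uniqueness, $u_g$ depends smoothly on $g\in U$.

Set $\Phi(g)=F_g(u_g)$. Since $u_g$ is critical, $\Phi(g)=F_g(v)+O(\|u_g-v\|^2)$. So (3) gives
$$\Phi(g)=c_0+\tfrac12(d^2-m)+O\big((\eta+d)d^2+\varepsilon m\big).$$
Using Step 1 again, for small $\delta$ and $\varepsilon_0$ we obtain
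$$\boxed{\ \tfrac14d^2-m\ \le\ \Phi(g)-c_0\ \le\ d^2-\tfrac14m\qquad(g\in U).\ }\tag{4}$$

### Step 3. $\Phi$ attains its minimum, which is less than $c_0$

Since $Q$ changes sign, we can rotate $S^3$ so that a zero of $Q$ lies at $\infty$. The corresponding function on $\mathbb R^3$ has the form $Q_1(x)=|x|^{-1}\tilde Q(x/|x|^2)$, with $\tilde Q$ smooth and $\tilde Q(0)=0$. Hence
$$Q_1=O(|x|^{-2}),\qquad \nabla Q_1=O(|x|^{-3}).$$

Fix $x_0\in\Omega$, and take $g$ such that $gQ=\mu^{-1/2}Q_1((x-x_0)/\mu)$. Let $\mu\to0$; in this paragraph constants may depend on $\Omega$. If $\chi\in C_c^\infty(\Omega)$ equals $1$ near $x_0$, then
$$d\le\|(1-\chi)gQ\|=O(\mu^{3/2}).$$
On the other hand,
$$\|v\|_{L^2(\Omega)}=\|gQ\|_{L^2(\Omega)}+O(d)=\mu\big(\|Q_1\|_{L^2(\mathbb R^3)}+o(1)\big).$$
So $d^2=O(\mu^3)$, while $m$ is of exact order $\mu^2$. For small $\mu$ we have $g\in U$, and (4) gives $\Phi(g)<c_0$.

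Thus $S=\{g\in U:\Phi(g)\le c_0-\sigma\}$ is nonempty for some $\sigma>0$. On $S$, the lower bound in (4) gives
$$m\ge\sigma,\qquad d^2\le4m\le4\varepsilon_0\|Q\|^2\le\delta^2/4 .$$
As $g$ leaves compact sets, $v\rightharpoonup0$, so $m\to0$ by Rellich's theorem. The first inequality therefore confines $S$ to a compact subset of $G$. The second shows that the closure of $S$ lies in $U$. Hence $S$ is compact, and $\Phi$ attains its minimum over $U$ at some $g\in S$.

### Step 4. At the minimum, the penalty vanishes

Write $u=u_g$ and $z=Eg^{-1}u\in\mathcal Z$. Since $F_g'(u)=0$, for every $X\in\mathfrak g$ we have
$$0=\frac{d}{d\tau}\Big|_{\tau=0}\Phi(g\exp\tau X)=\sum_i\langle u,gZ_i\rangle\langle u,gXZ_i\rangle=\langle g^{-1}u,Xz\rangle .$$
Choose $X$ with $XQ=z$ and $|X|\le C\|z\|$. Then $\langle Q,Xz\rangle=-\|z\|^2$. Also $\|Xz\|\le C\|z\|^2$, because $\mathcal Z$ is a finite-dimensional space of smooth functions. Since $\|g^{-1}u-Q\|\le2r$,
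$$\|z\|^2=\langle g^{-1}u-Q,Xz\rangle\le Cr\|z\|^2 .$$
For small $r$ this forces $z=0$. Hence $J'(u)=F_g'(u)=0$, and $u$ solves (1).

For small $r$, the bound $\|g^{-1}u-Q\|\le 2r$ also shows that $u$ changes sign. Finally, by (4),
$$c_0>J(u)=\Phi(g)\ge c_0-m\ge(1-3\varepsilon_0)c_0\ge c_0/2 .$$
All the conditions imposed on $r,\delta,\varepsilon_0$ depend only on $Q$. ∎

## 4. Proof of Proposition 3

The notation for auxiliary functions and constants in this section is independent of Section 3. Parametrize $S^3\subset\mathbb C^2$ by
$$z_1=\sqrt{\tfrac{1-t}2}\,e^{i\alpha},\qquad z_2=\sqrt{\tfrac{1+t}2}\,e^{i\beta},\qquad -1\le t\le1 .$$
The volume element is a constant multiple of $dt\,d\alpha\,d\beta$, and
$$\tfrac14\Delta=\partial_t(1-t^2)\partial_t+\frac{\partial_\alpha^2}{2(1-t)}+\frac{\partial_\beta^2}{2(1+t)} .$$
So $Q=\sqrt2\,w(t)$ solves (2) when
$$\big((1-t^2)w'\big)'=\tfrac3{16}w-w^5.\tag{5}$$

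### 4.1. The solution

Minimize $\int_0^1[(1-t^2)w'^2+\frac3{16}w^2]\,dt$ subject to $w(0)=0$ and $\int_0^1w^6=1$. By Cauchy–Schwarz, a minimizing sequence satisfies $w^2\le C\operatorname{artanh}t$. Local uniform convergence and dominated convergence then give a minimizer, which we may take nonnegative.

A multiple of its odd extension gives a weak solution $Q$ of (2) lying in every $L^p$, $p<\infty$. Thus $Q$ is smooth. A smooth even function of $x$ is a smooth function of $x^2$ (Whitney), so $w\in C^\infty[-1,1]$. Uniqueness for (5) gives $w'(0)>0$.

We claim that
$$w'>0\quad\text{on }(-1,1),\qquad (w/t)'\ge0\quad\text{on }(0,1).\tag{6}$$

The function $\frac12(1-t^2)w'^2+\frac16w^6-\frac3{32}w^2$ is positive at $0$ and has derivative $tw'^2$. So it is positive on $[0,1]$. At any zero of $\psi=(1-t^2)w'$ in $(0,1]$ we therefore have $w^4>\frac9{16}$, and $\psi'<0$ by (5). Hence $\psi$ has at most one such zero, and it is $t=1$. This proves the first claim.

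For the second, $W=(1-t^2)(tw'-w)$ vanishes at $0$ and $1$, and $W'=tw(\frac{35}{16}-w^4)$. Since $w$ increases, $W'$ can change sign only from plus to minus. So $W\ge0$, which proves (6).

In particular, $Q$ changes sign and vanishes only on the torus $t=0$.

### 4.2. Separation of variables

On functions $\varphi(t)e^{i(\pm k\alpha\pm l\beta)}$, with integers $k,l\ge0$, the operator $\frac14(-\Delta+\frac34-5Q^4)$ acts as
$$L_{k,l}=L+\frac{k^2}{2(1-t)}+\frac{l^2}{2(1+t)},\qquad L=-\partial_t(1-t^2)\partial_t+\tfrac3{16}-5w^4 .$$
This is a Jacobi operator plus a smooth potential. By Sturm–Liouville theory its eigenvalues $\nu_1(k,l)<\nu_2(k,l)<\cdots$ are simple, and the $j$-th eigenfunction has exactly $j-1$ zeros in $(-1,1)$. By the min-max principle, $\nu_j(k,l)$ is strictly increasing in $k$ and in $l$.

We must show that the kernel in each mode lies in $\mathcal Z$. By the symmetry $z_1\leftrightarrow z_2$, we may assume $k\le l$.

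**The modes with $k,l\ge1$.** The four rotations mixing a real coordinate of $z_1$ with one of $z_2$ give the elements
$$\sqrt{1-t^2}\,w'(t)\,\{\cos\alpha,\sin\alpha\}\,\{\cos\beta,\sin\beta\}$$
of $\mathcal Z$. By (6), $\nu_1(1,1)=0$. So these elements span the kernel in the mode $(1,1)$, and the other modes with $k,l\ge1$ have no kernel.

**The mode $(0,1)$.** For $\ell=\operatorname{Re}z_2$ or $\operatorname{Im}z_2$, the conformal vector field $\nabla\ell$ gives
$$\nabla\ell\cdot\nabla Q-\tfrac12\ell Q=2\sqrt2\,\ell f\in\mathcal Z,\qquad f=(1-t)w'-\tfrac14w .$$
These two elements span the kernel in this mode. We have $f>0$ on $(-1,0]$ and $f(1)<0$. By (5),
$$(1+t)f'+\tfrac34f=-\tfrac12w'-w^5<0\quad\text{on }(0,1).$$
So $f$ has exactly one zero in $(-1,1)$, and $\nu_2(0,1)=0$.

**The mode $(0,0)$.** Suppose $L\varphi=0$ with $\varphi\not\equiv0$. Since $\nu_2(0,0)<\nu_2(0,1)=0$, the function $\varphi$ has at least three nodal intervals.

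The even function $h=(1-t^2)w'-\frac12tw$ satisfies $h(0)>0>h(1)$ and
$$h'=-w^5-\tfrac5{16}w-\tfrac12tw'<0\quad\text{on }(0,1).$$
So it has exactly two zeros $\pm t_1$. From (5) one computes
$$Lh=h-\tfrac18tw,\qquad L\Big(\frac h{\sqrt{1-t^2}}\Big)=\frac{tw}{\sqrt{1-t^2}}\Big(2w^4+\frac1{2(1-t^2)}\Big).$$

Some nodal interval $(t_-,t_+)$ of $\varphi$ contains neither of $\pm t_1$. We may assume $\varphi>0$ there. On this interval put $p=-h$ if $h<0$, and $p=h/\sqrt{1-t^2}$ if $h>0$. In both cases $p>0$ and $Lp>0$ almost everywhere. Green's identity gives
$$0<\int_{t_-}^{t_+}\varphi\,Lp=\Big[(1-t^2)\,p\,\varphi'\Big]_{t_-}^{t_+}\le0,$$
a contradiction.

**The modes $(0,l)$ with $l\ge2$.** Here $\nu_2(0,l)>0$, so we need only $\nu_1(0,l)\ne0$. By monotonicity in $l$, it remains to prove
$$\nu_1(0,8)<0<\nu_1(0,9).\tag{7}$$

### 4.3. The shape of $w$

Write
$$w=\frac t{\sqrt{P(s)}},\qquad s=t^2,\qquad q=s(1-s).$$
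Then $P$ is smooth and positive on $[0,1]$. The substitution is useful because it makes the equation quadratic. With primes now denoting $d/ds$, equation (5) and its first two derivatives read
$$q(2PP''-3P'^2)+(3-5s)PP'+\tfrac{35}{16}P^2=s^2,\tag{8}$$
$$2q(PP'''-2P'P'')+(5-9s)PP''+sP'^2-\tfrac58PP'=2s,\tag{9}$$
$$2q(PP''''-P'P'''-2P''^2)+(7-13s)PP'''+(1+s)P'P''-\tfrac{77}8PP''+\tfrac38P'^2=2.\tag{10}$$
Put $b=-P'$, $N=-P''$ and $c=b(1)/P(1)$.

**Lemma 4.** *We have $b>0$ and $N>0$ on $[0,1]$. Moreover $P(1)^{-2}=2c+\frac{35}{16}$ and $3.6\le c\le\frac{35}8$.*

*Proof.* By (6), $b\ge0$. Equation (8) at $s=0$ gives $b(0)=\frac{35}{48}P(0)$. At $s=1$ it gives the formula for $P(1)^{-2}$.

Subtracting (9) from $s$ times (10) gives
$$MN=\tfrac58b(P+sb)+4sqN^2+2sqPN''+s\big[(5-11s)P+2qb\big]N',$$
where $M=5(P+sb)+\frac58sP-3s^2b>0$.

At a point where $N$ attains its minimum on $[0,1]$, the last three terms are nonnegative. This includes the endpoints: at $s=0$ they vanish, and at $s=1$ we have $q=0$ and $N'\le0$. So at that point
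$$MN\ge\tfrac58b(P+sb).\tag{11}$$
Hence $N\ge0$ everywhere, and $b\ge b(0)\ge\frac{35}{48}P$. It follows that
$$\tfrac58sP-3s^2b\le\big(\tfrac58s-\tfrac{35}{16}s^2\big)P\le\tfrac5{112}P .$$
Thus $M\le5\cdot\frac{113}{112}(P+sb)$, and (11) gives
$$\min N\ge\tfrac{14}{113}\,b(0)\ge0.09\,P(0).$$
Integrating once and twice,
$$b(1)\ge\big(\tfrac{35}{48}+0.09\big)P(0)\ge0.819\,P(0),\qquad P(1)\le\big(\tfrac{13}{48}-0.045\big)P(0)\le0.226\,P(0).$$
So $c\ge3.6$.

Finally, (8) and (9) at $s=1$ give $4N(1)/P(1)=(\frac{35}8-c)(1+c)$. Hence $c\le\frac{35}8$. ∎

### 4.4. Proof of (7)

**The inequality $\nu_1(0,9)>0$.** Let $\rho=b/P$ and $x=1-s$. Since $(1/\rho)'=-1-PN/b^2\le-1$ and $\rho(1)=c\le\frac{35}8$,
$$0<\rho\le\frac{35}{8+35x}.\tag{12}$$
Dividing (8) by $P^2$ gives
$$w^4=\tfrac{35}{16}+(5s-3)\rho-3q\rho^2-2qN/P.$$
On functions of $s$ we have $\partial_t(1-t^2)\partial_t=4q\,\partial_s^2+(2-6s)\partial_s$.

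Take $\phi=e^{2s}P^{-3/2}$. Then
$$\phi'/\phi=2+\tfrac32\rho,\qquad \phi''/\phi=4+6\rho+\tfrac{15}4\rho^2+\tfrac32N/P.$$
The terms in $\rho^2$ cancel in $L\phi$, and we get
$$\frac{(L+\frac{81}4)\phi}{\phi}=\frac{4qN}P+\Big[\tfrac{35}2-28x+16x^2-(4+8x-24x^2)\rho\Big].$$
The bracket is affine in $\rho$. At $\rho=0$ it is positive, since $28^2<4\cdot16\cdot\frac{35}2$. At the upper end of (12) it equals
$$\frac{x\,(\frac{217}2-12x+560x^2)}{8+35x}\ge0 .$$
So $(L+\frac{81}4)\phi\ge0$ on $[-1,1]$. Pairing this with the positive first eigenfunction of $L$ gives $\nu_1(0,0)\ge-\frac{81}4$. Since $\frac{81}{2(1+t)}>\frac{81}4$ on $(-1,1)$, we conclude that $\nu_1(0,9)>0$.

**The inequality $\nu_1(0,8)<0$.** Put $a=1+c\ge4.6$. For $0<t\le1$ let $y=a(t^{-2}-1)\in[0,\infty)$. Concavity gives $P\le P(1)(1+c(1-s))=P(1)\,s\,(1+y)$. By Lemma 4, and since $4t^2\le(1+t)^2$,
$$w^4\ge\frac{2a+\frac3{16}}{(1+y)^2},\qquad \frac{8^2}{2(1+t)}=16+16\,\frac{1-t}{1+t}\le16+\frac{4y}a .$$

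Use the test function $\phi=t^{-3/2}(1+y)^{-2}$ for $t>0$, and $\phi=0$ for $t\le0$. It vanishes like $t^{5/2}$ at $0$, so it is $C^1$. For $t>0$,
$$\phi^2\,|dt|=\frac{dy}{2a(1+y)^4},\qquad (1-t^2)\frac{\phi_t^2}{\phi^2}=\frac ya\Big(\frac52+\frac{4c}{1+y}\Big)^2 .$$
Using $\int_0^\infty y(1+y)^{-n}dy=\frac1{(n-1)(n-2)}$, the quadratic form of $L_{0,8}$ satisfies
$$\begin{aligned}
2a\,\langle L_{0,8}\phi,\phi\rangle_{L^2}
&\le\int_0^\infty\Big[\frac ya\Big(\frac52+\frac{4c}{1+y}\Big)^2+\frac{259}{16}+\frac{4y}a-\frac{5(2a+\frac3{16})}{(1+y)^2}\Big]\frac{dy}{(1+y)^4}\\
&=\frac1a\Big(\frac{25}{24}+\frac{5c}3+\frac{4c^2}5\Big)+\frac{259}{48}+\frac2{3a}-2a-\frac3{16}\\
&=-\frac{6a}5+\frac{211}{40}+\frac{101}{120a}\\
&\le-5.52+5.275+0.19<0 .
\end{aligned}$$
This proves (7). Proposition 3 follows, and with it Theorems 2 and 1. ∎

**Remark.** Section 2 uses only that the sectors are convex and that their first eigenvalues tend to infinity. So for every $\lambda>0$, problem (1) has sign-changing weak solutions of arbitrarily large energy in every bounded convex domain of revolution in $\mathbb R^3$.

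## References

1. H. Brezis, *Some of my favorite open problems*, Rend. Lincei Mat. Appl. 34 (2023), 307–335.
2. H. Brezis, T. Kato, *Remarks on the Schrödinger operator with singular complex potentials*, J. Math. Pures Appl. 58 (1979), 137–151.
3. H. Brezis, L. Nirenberg, *Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents*, Comm. Pure Appl. Math. 36 (1983), 437–477.
4. M. del Pino, M. Musso, F. Pacard, A. Pistoia, *Large energy entire solutions for the Yamabe equation*, J. Differential Equations 251 (2011), 2568–2597.
5. W. Ding, *On a conformally invariant elliptic equation on $\mathbb R^n$*, Comm. Math. Phys. 107 (1986), 331–335.
6. D. Fortunato, E. Jannelli, *Infinitely many solutions for some nonlinear elliptic problems in symmetrical domains*, Proc. Roy. Soc. Edinburgh Sect. A 105 (1987), 205–213.
7. M. Musso, J. Wei, *Nondegeneracy of nodal solutions to the critical Yamabe problem*, Comm. Math. Phys. 340 (2015), 1049–1107.
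8. M. Musso, J. Wei, *Sign-changing blowing-up solutions for supercritical Bahri–Coron's problem*, Calc. Var. Partial Differential Equations 55 (2016).
9. S. L. N. Neves, A. Pistoia, *Nondegeneracy of low-energy nodal solutions to the Yamabe equation*, arXiv:2610.40960.
10. L. Sun, J. Wei, W. Yang, *On Brezis' first open problem: a complete solution*, arXiv:2503.06904.
11. L. Sun, J. Wei, W. Yang, *On the 3-D Brezis–Nirenberg problem with small parameter*, preprint, 2025.
12. F. Wu, *Sign-changing solutions for the critical Neumann problem in the three-dimensional unit ball*, arXiv:2610.02857.
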